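# A short proof that $\mathbb S^2$ has spherical $t$-designs of every size $N\ge 33t^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Xu proved that the two-sphere has a spherical $t$-design with exactly $6q^2$ points whenever $q\ge 3t$. We give a short proof of a stronger statement: a design with exactly $N$ distinct points exists for every integer $N>\frac{4\pi^2}{3}t(2t+1)$, and for every $N\ge 33t^2$. All the points are placed on a single curve, so the estimates reduce to one-variable calculus. The only results quoted are Brouwer's fixed point theorem and Bernstein's inequality for trigonometric polynomials.

## 1. Introduction

Let $\Pi_t$ be the space of restrictions to $\mathbb S^2\subset\mathbb R^3$ of real polynomials of degree at most $t$. Let $dS$ be area measure, of total mass $4\pi$. A set of $N$ distinct points $x_1,\dots,x_N\in\mathbb S^2$ is a *spherical $t$-design* if
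$$\frac1N\sum_{i=1}^N f(x_i)=\frac1{4\pi}\int f\,dS\qquad\text{for all } f\in\Pi_t .$$
Equivalently, $\sum_i P(x_i)=0$ for every $P$ in
$$H=\Big\{P\in\Pi_t:\int P\,dS=0\Big\}.$$

### Previous results

Delsarte, Goethals and Seidel [2] introduced spherical designs and proved a lower bound on $N$, which on $\mathbb S^2$ is asymptotic to $t^2/4$. Bondarenko, Radchenko and Viazovska [1] proved that $\mathbb S^d$ has $t$-designs of every size $N\ge C_dt^d$. By a different method, Kane [4] obtained designs of size $O_d(t^d\log^{d-1}t)$.

To my knowledge, the best explicit bound on $\mathbb S^2$ valid for all $t$ is the following.

> **Theorem (Xu and Xu [5, Theorem 1.1]).** For all integers $t\ge1$ and $q\ge3t$, there is a spherical $t$-design on $\mathbb S^2$ with exactly $6q^2$ points. In particular, there is one with $54t^2$ points.

Their proof, the only one I know of, refines the method of [1]. They announce that computer assistance lowers $54$ to $35$, and they leave the extension to every $N\ge54t^2$ for future work.

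### What is new

**Theorem 1.** *Let $t\ge1$ and $N$ be integers with*
$$N>\frac{4\pi^2}{3}\,t(2t+1).\tag{1}$$
*Then there is a spherical $t$-design on $\mathbb S^2$ consisting of exactly $N$ distinct points.*

The right side of (1) is at most $4\pi^2t^2<54t^2$. So Theorem 1 contains the theorem of Xu and Xu, for every $t\ge1$ and $q\ge 3t$.

For $t\ge2$, the right side of (1) is at most $\frac{10\pi^2}{3}t^2<33t^2$. For $t=1$, every regular polygon inscribed in the equator is a design. Hence **for every $t\ge 1$, designs of every size $N\ge33t^2$ exist.**

The main contribution is the simpler proof. The argument of [5] uses an equal-area cubed-sphere partition with estimates for its metric, Karcher centres and distance moments of the cells, iterated sampling inequalities for gradients and Hessians, and a gradient flow controlled by Gronwall's inequality. None of these is needed here.

We use instead a criterion of Kane, which we prove in Section 2. It asks for a curve along which every nonzero $P\in H$ has total variation less than $2N$ times its maximum. Our curve runs down a meridian and around circles of latitude spaced $1/(t+1)$ apart. The new step is the pair of short estimates, Lemmas 5 and 6, which show that this curve works. Gilboa and Peled [3] earlier combined Kane's criterion with Bernstein's inequality for quadrature in one dimension.

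### Notation and quoted results

Write $\|f\|_1=\int|f|\,dS$ and $u_\pm=\max(\pm u,0)$. For a Lipschitz function $u$ on an interval, $\operatorname{Var}u=\int|u'|$ is its total variation. We give $H$ the $L^2$ inner product, with norm $\|\cdot\|_2$.

We quote two classical theorems.

* **Brouwer's theorem.** A continuous map of a closed Euclidean ball into itself has a fixed point.
* **Bernstein's inequality in $L^1$** [6, Vol. II, Chapter X, Theorem 3.16]. A trigonometric polynomial $T$ of degree at most $n$ satisfies
$$\int_{-\pi}^{\pi}|T'|\le n\int_{-\pi}^{\pi}|T|.\tag{2}$$

## 2. Designs on a curve

We start with the standard error bound for the midpoint rule, a case of Koksma's inequality.

**Lemma 2.** *Let $h>0$, let $n\ge 1$ be an integer, and let $u$ be Lipschitz on $[0,nh]$. Then*
$$\bigg|\sum_{j=1}^n u\big((j-\tfrac12)h\big)-\frac1h\int_0^{nh}u\,\bigg|\le\frac12\operatorname{Var}u .$$

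*Proof.* Cut $[0,nh]$ into $2n$ intervals $J$ of length $h/2$. Each has exactly one endpoint $c_J$ of the form $(j-\frac12)h$, and
$$\bigg|\frac12u(c_J)-\frac1h\int_Ju\,\bigg|\le\frac1h\int_J|u(c_J)-u|\le\frac12\int_J|u'| .$$
Sum over $J$. ∎

The next lemma, and the idea of placing points at quantiles along a curve, are due to Kane [4, Proposition 20]. In the proof we apply Brouwer's theorem in the space of polynomials, as in [1].

**Lemma 3.** *Let $N\ge1$ be an integer, and let $\gamma:[0,1]\to\mathbb S^2$ be a Lipschitz curve such that*
$$\operatorname{Var}(P\circ\gamma)<2N\max(P\circ\gamma)\qquad\text{for all }P\in H\setminus\{0\}.\tag{3}$$
*Then there are $0<s_1<\dots<s_N<1$ such that $\sum_i Q(\gamma(s_i))=0$ for all $Q\in H$.*

*Proof.* For $P\in H$ put
$$g_P=P\circ\gamma-\frac{\operatorname{Var}(P\circ\gamma)}{2N}.$$
The variation is a seminorm on the finite-dimensional space $H$, so $g_P\in C[0,1]$ depends continuously on $P$. By (3), $\int_0^1(g_P)_+^2>0$ whenever $\|P\|_2=1$. By compactness, there is an $\varepsilon>0$ such that
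$$\int_0^1g_P\cdot\big((g_P)_++\varepsilon\big)>0\qquad\text{whenever }\|P\|_2=1.\tag{4}$$

For any $P\in H$, let $\rho_P$ be the probability density on $[0,1]$ proportional to $(g_P)_++\varepsilon$. Its distribution function $s\mapsto\int_0^s\rho_P$ has an increasing $C^1$ inverse $\tau_P:[0,1]\to[0,1]$. Set
$$s_i(P)=\tau_P\Big(\frac{i-1/2}{N}\Big),\qquad i=1,\dots,N .$$
Then $0<s_1(P)<\dots<s_N(P)<1$. These numbers depend continuously on $P$, because the distribution function is strictly increasing in $s$ and continuous in $(s,P)$.

Apply Lemma 2 with $h=1/N$ to $u=P\circ\gamma\circ\tau_P$, which has the same variation as $P\circ\gamma$. This gives
$$\frac1N\sum_{i=1}^NP\big(\gamma(s_i(P))\big)\ \ge\ \int_0^1(P\circ\gamma)\,\rho_P-\frac{\operatorname{Var}(P\circ\gamma)}{2N}\ =\ \int_0^1g_P\,\rho_P .\tag{5}$$

Define a continuous map $\Phi:H\to H$ by
$$\langle\Phi(P),Q\rangle=\sum_{i=1}^NQ\big(\gamma(s_i(P))\big)\qquad\text{for all }Q\in H .$$
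By (4) and (5), $\langle\Phi(P),P\rangle>0$ when $\|P\|_2=1$. If $\Phi$ had no zero, Brouwer's theorem on the unit ball of $H$ would give a point with $P=-\Phi(P)/\|\Phi(P)\|_2$. This point would have $\|P\|_2=1$ and $\langle\Phi(P),P\rangle<0$, a contradiction. So $\Phi(P_0)=0$ for some $P_0$, and we take $s_i=s_i(P_0)$. ∎

## 3. Bernstein's inequality in spherical coordinates

For all real $\theta,\varphi$ let
$$x(\theta,\varphi)=(\sin\theta\cos\varphi,\ \sin\theta\sin\varphi,\ \cos\theta).$$
The rectangle $R=[0,\pi]\times[0,2\pi]$ parametrizes the sphere, with $dS=\sin\theta\,d\theta\,d\varphi$. Given $f\in\Pi_t$, we write
$$F(\theta,\varphi)=f(x(\theta,\varphi)),\qquad G(\theta,\varphi)=F(\theta,\varphi)\sin\theta .$$
Subscripts $\theta,\varphi$ denote partial derivatives. Integrals over $R$ are taken with respect to $d\theta\,d\varphi$, so that $\iint_R|G|=\|f\|_1$.

**Lemma 4.** *For every $f\in\Pi_t$,*
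$$\text{(a)}\ \iint_R|F_\varphi|\le\frac{\pi t}2\|f\|_1,\qquad
\text{(b)}\ \iint_R|F_{\varphi\theta}|\le t\iint_R|F_\varphi|,\qquad
\text{(c)}\ \iint_R|G_{\theta\theta}|\le(t+1)^2\|f\|_1 .$$

*Proof.* (a) We average (2) over great circles, as is also done in [5, Appendix A]. Let $c(s)$ be the image of $(\cos s,\sin s,0)$ under a uniformly random rotation. Then $T=f\circ c$ is a trigonometric polynomial of degree at most $t$.

For each $s$, the point $c(s)$ is uniform on the sphere. Given this point, $c'(s)$ is a uniform unit tangent vector. Since the mean of $|\cos|$ is $2/\pi$, taking expectations in (2) gives
$$\frac2\pi\int|\nabla f|\,dS\le t\,\|f\|_1,$$
where $\nabla f$ is the spherical gradient. Now use $|F_\varphi|\le|\nabla f|\sin\theta$ on $R$.

(b), (c) We have $x(-\theta,\varphi)=x(\theta,\varphi+\pi)$. So each of the functions $A=F_\varphi,\ F_{\varphi\theta},\ G,\ G_{\theta\theta}$ satisfies $|A(-\theta,\varphi)|=|A(\theta,\varphi+\pi)|$, and therefore
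$$\iint_R|A|=\frac12\int_0^{2\pi}\!\int_{-\pi}^{\pi}|A|\,d\theta\,d\varphi .$$
For fixed $\varphi$, the functions $F_\varphi$ and $G$ are trigonometric polynomials in $\theta$ of degrees at most $t$ and $t+1$. Apply (2) once to $F_\varphi$ and twice to $G$, and integrate over $\varphi$. ∎

## 4. The curve

Put
$$h=\frac1{t+1},\qquad\theta_j=\Big(j-\frac12\Big)h,$$
and let $m$ be the largest index with $\theta_m<\pi$. The points $\theta_1,\dots,\theta_m$ cut $[0,\pi]$ into intervals of length at most $h$.

Consider the following zigzag path in $R$. Start at the corner $(0,0)$ and move along the side $\varphi=0$, with $\theta$ increasing. Each time $\theta$ reaches one of $\theta_1,\dots,\theta_m$, cross $R$ along the segment $\{\theta_j\}\times[0,2\pi]$, and then continue along the opposite side with $\theta$ increasing. Stop at $\theta=\pi$.

Parametrize this simple polygonal path at constant speed as $(\theta(s),\varphi(s))$, $0\le s\le1$, and let
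$$\gamma(s)=x\big(\theta(s),\varphi(s)\big).$$
The sides $\varphi=0$ and $\varphi=2\pi$ map to the same meridian. Thus $\gamma$ runs once along this meridian from pole to pole, and once around each circle of latitude $\theta=\theta_j$.

**Lemma 5.** *Every $f\in\Pi_t$ satisfies* $\displaystyle\operatorname{Var}(f\circ\gamma)\le\frac\pi2\,t(2t+1)\,\|f\|_1$.

*Proof.* Put $B=\frac{\pi t}2\|f\|_1$. For $0\le\theta\le\pi$ let
$$V(\theta)=\int_0^{2\pi}|F_\varphi(\theta,\varphi)|\,d\varphi$$
be the variation of $f$ around the corresponding circle of latitude. Then $V(0)=V(\pi)=0$, and for $a<b$,
$$|V(b)-V(a)|\le\int_a^b\!\int_0^{2\pi}|F_{\varphi\theta}|\,d\varphi\,d\theta .$$
So $V$ is Lipschitz, and Lemma 4(a),(b) gives
$$\int_0^\pi V\le B,\qquad\operatorname{Var}V\le tB .$$

*The circles.* Extend $V$ by zero to $[0,(m+1)h]$. By Lemma 2,
$$\sum_{j=1}^mV(\theta_j)\le\frac1h\int_0^\pi V+\frac12\operatorname{Var}V\le(t+1)B+\frac{tB}2 .$$

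*The meridian.* Since $V$ vanishes at $0$ and $\pi$, the variation of $f$ around the equator is
$$V(\pi/2)\le\frac12\operatorname{Var}V\le \frac{tB}2 .$$
Rotations preserve $\Pi_t$ and $\|\cdot\|_1$, so the same bound holds on every great circle. In particular, the meridian contributes at most $tB/2$.

Adding the two contributions gives $\operatorname{Var}(f\circ\gamma)\le(2t+1)B$. ∎

**Lemma 6.** *If $f\in\Pi_t$ is nonnegative on $\gamma$, then* $\displaystyle\|f\|_1\le\frac43\int f\,dS$.

*Proof.* Fix $\varphi$ and let $T(\theta)=G(\theta,\varphi)$. Then $T(0)=T(\pi)=0$, and $T(\theta_j)\ge0$ for $1\le j\le m$. So every component $(a,b)$ of the open set $\{\theta\in(0,\pi):T(\theta)<0\}$ has $b-a\le h$ and $T(a)=T(b)=0$. Integrating by parts twice,
$$-\int_a^bT=\frac12\int_a^b(\theta-a)(b-\theta)\,T''(\theta)\,d\theta\le\frac{h^2}8\int_a^b|T''| .$$
Sum over the components, integrate over $\varphi$, and apply Lemma 4(c):
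$$\int f_-\,dS=\iint_RG_-\le\frac{h^2}8\iint_R|G_{\theta\theta}|\le\frac18\|f\|_1 .$$
Therefore $\int f\,dS=\|f\|_1-2\int f_-\,dS\ge\frac34\|f\|_1$. ∎

## 5. Proof of Theorem 1

**The curve satisfies (3).** Let $P\in H\setminus\{0\}$, and put $M=\max(P\circ\gamma)$ and $f=M-P$. Then $f\ge0$ on $\gamma$ and $\int f\,dS=4\pi M$. Also $f\not\equiv0$, because $P$ is not constant. Lemma 6 gives
$$0<\|f\|_1\le\frac{16\pi}3M .$$
In particular $M>0$. By Lemma 5 and (1),
$$\operatorname{Var}(P\circ\gamma)=\operatorname{Var}(f\circ\gamma)\le\frac{8\pi^2}3\,t(2t+1)\,M<2NM .$$

**Making the curve injective.** The curve $\gamma$ has a double point where each circle meets the meridian. To obtain distinct design points, we open the circles slightly. For $0<\lambda\le1$ let
$$\gamma_\lambda(s)=x\big(\theta(s),\lambda\varphi(s)\big).$$
If $\lambda<1$, this curve is injective. Indeed, the zigzag is simple, $x$ is injective on $(0,\pi)\times[0,2\pi)$, and the two poles are visited only at $s=0$ and $s=1$ respectively.

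The quantity
$$2N\max(P\circ\gamma_\lambda)-\int_0^1|(P\circ\gamma_\lambda)'(s)|\,ds$$
is continuous in $(\lambda,P)$, because on each segment of the zigzag $P(\gamma_\lambda(s))$ is smooth in $(\lambda,P,s)$. We have just shown that it is positive at $\lambda=1$ for all $P$ in the compact unit sphere of $H$. Hence there is a $\lambda\in(0,1)$ for which it is positive on that whole sphere. By homogeneity, $\gamma_\lambda$ satisfies (3).

**Conclusion.** Apply Lemma 3 to $\gamma_\lambda$. The $N$ points $x_i=\gamma_\lambda(s_i)$ are distinct, and $\sum_iQ(x_i)=0$ for all $Q\in H$. They form a spherical $t$-design. ∎

## References

[1] A. Bondarenko, D. Radchenko and M. Viazovska, *Optimal asymptotic bounds for spherical designs*, Ann. of Math. (2) **178** (2013), 443–452.

[2] P. Delsarte, J. M. Goethals and J. J. Seidel, *Spherical codes and designs*, Geom. Dedicata **6** (1977), 363–388.

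[3] S. Gilboa and R. Peled, *Chebyshev-type quadratures for doubling weights*, Constr. Approx. **45** (2017), 193–216; arXiv:1507.01505.

[4] D. M. Kane, *Small designs for path-connected spaces and path-connected homogeneous spaces*, Trans. Amer. Math. Soc. **367** (2015), 6387–6414; arXiv:1112.4900.

[5] Zhiqiang Xu and Zili Xu, *Spherical $t$-designs on $\mathbb S^2$ with $54t^2$ points*, arXiv:2609.15016 (2026).

[6] A. Zygmund, *Trigonometric Series*, 2nd ed., Cambridge University Press, 1959.
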